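\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Cp}{\mathbb C^+}

\begin{document}

\title[A short proof of Teplyaev's theorem]
{A short proof of Teplyaev's nonuniqueness theorem\\ for Krein systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A.~Teplyaev showed that, under the Szeg\H{o}--Kolmogorov--Krein condition,
the continuous analogs of the adjoint polynomials may determine their limit
only up to a factor of modulus one, even if the coefficient of the Krein
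system lies in every $L^p$ with $p>2$. We give a short proof in which one
solution of the system is written down first and the coefficient is computed
from it. The resulting coefficient is explicit, smooth and of order
$r^{-1/2}$, and its spectral measure is absolutely continuous. We also give
short proofs of the two other theorems of Teplyaev's paper.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

For a measure on the unit circle with finite logarithmic integral, the adjoint
orthogonal polynomials $\varphi_n^*(z)$ converge inside the disk. In the
continuous theory of M.~G.~Krein \cite{K}, the polynomials and their adjoints
are replaced by solutions $p(r,\lambda)$ and $p^*(r,\lambda)$ of a system of
differential equations with a coefficient $a(r)$ (see Section~\ref{sK}). The
corresponding question is whether the limit
\begin{equation}\label{ePi}
\Pi(\lambda)=\lim_{r\to\infty}p^*(r,\lambda),\qquad \Im\lambda>0,
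\end{equation}
exists whenever the spectral measure has finite logarithmic integral.

A.~Teplyaev \cite{T} answered it in the negative. The limit exists if
$a\in L^2$. However, by \cite[Theorem~3]{T}, there is a coefficient which
tends to zero and lies in every $L^p$ with $p>2$, such that $|p^*(r,\lambda)|$
converges while the limit points of $p^*(r,\lambda)$ fill a circle. This
nonuniqueness theorem is our main subject.

The coefficient in \cite{T} is a sum of widely separated step functions. The
effect of each summand is found by comparison with an auxiliary system, using
Gronwall's lemma three times. The gaps are then chosen inductively, and the
steps have to be smoothed. The later papers known to us which discuss the
phenomenon, by S.~A.~Denisov \cite[Section~8]{D}, R.~V.~Bessonov \cite{B} and
P.~Gubkin \cite{G}, refer to this construction.

Our proof rests on the observation that \emph{the modulus of $p(r,i)$ and the
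argument of $p^*(r,i)$ can be prescribed freely and independently}
(Lemma~\ref{lFree}). We let the modulus behave like $1/(\sqrt r\log r)$, which
is square integrable, and the argument like $\log\log r$, which is unbounded.
The coefficient is then given by a formula, and no approximation is involved.
Lemma~\ref{lOne} carries the conclusion from $\lambda=i$ to the whole
half-plane. These two lemmas give Theorem~\ref{tMain}, which contains all the
assertions of \cite[Theorem~3]{T}.

The rest of the paper is not needed for that proof. In Proposition~\ref{pAC}
we show that the spectral measure of the same example is absolutely
continuous. In Sections \ref{sMod} and~\ref{sS} we reprove Theorems 2 and~1 of
\cite{T}, on the divergence of $|p^*(r,\lambda)|$ and on convergence for the
matrix systems of L.~A.~Sakhnovich \cite{S}.

Several of the ideas we use are known. Computing a potential from a chosen
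solution goes back to von Neumann and Wigner \cite{NW}. That the behavior at
one point $\lambda$ controls the half-plane is, for $|p^*|$, the content of
\cite[Lemma~8.5]{D} (see also \cite[Theorem~1]{T}). In \cite{B} a phase read
off at $\lambda=i$ is used to modify the wave operators. Our proof of
Lemma~\ref{lOne} adapts the Cauchy--Schwarz argument given in \cite{T} for
$L^2$ coefficients.

\section{Krein theorem.}\label{sK}

Let $a$ be a continuous complex function on $[0,\infty)$. The Krein system is
\begin{equation}\label{eK}
p'=i\lambda p-\bar a\,p^*,\qquad (p^*)'=-a\,p,\qquad
p(0,\lambda)=p^*(0,\lambda)=1,
\end{equation}
where the derivatives are taken in $r$. The solutions are entire in $\lambda$.
We write $\Cp=\{\lambda:\Im\lambda>0\}$. Differentiating both sides, one
verifies the Lagrange identity
\begin{equation}\label{eL}
p^*(r,\lambda)\overline{p^*(r,\mu)}-p(r,\lambda)\overline{p(r,\mu)}
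=i(\bar\mu-\lambda)\int_0^r p(s,\lambda)\overline{p(s,\mu)}\,ds .
\end{equation}
For $\mu=\lambda$ it reads
\begin{equation}\label{eLL}
|p^*(r,\lambda)|^2=|p(r,\lambda)|^2+2\Im\lambda\int_0^r|p(s,\lambda)|^2ds .
\end{equation}
Thus $|p|\le|p^*|$ when $\Im\lambda\ge0$. For such $\lambda$ we also have
$p^*\ne0$, because $p$ and $p^*$ cannot vanish together.

The spectral measure $\tau$ is the Borel measure on $\mathbb R$, with
$(1+\lambda^2)^{-1}\in L^1_\tau$, for which
$f\mapsto\int_0^\infty f(r)p(r,\lambda)\,dr$ is an isometry of $L^2[0,\infty)$
into $L^2_\tau$. Let $\tau'$ be the density of its absolutely continuous part.
We recall the Krein theorem \cite{K}, in the form corrected by Teplyaev. A
proof can be found in \cite[Section~8]{D}.

\begin{theorem*}
The following conditions are equivalent.
\begin{itemize}
\item[(I)] $\int_{\mathbb R}(1+\lambda^2)^{-1}\log\tau'(\lambda)\,d\lambda>-\infty$.
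\item[(II)] $p(\cdot,\lambda)\in L^2[0,\infty)$ for some $\lambda\in\Cp$.
\item[(III)] $\liminf_{r\to\infty}|p^*(r,\lambda)|<\infty$ for some $\lambda\in\Cp$.
\item[(IV)] $\int_0^\infty|p(r,\lambda)|^2dr$ converges locally uniformly in $\Cp$.
\item[(V)] $p^*(r_n,\cdot)$ converges locally uniformly in $\Cp$ for some $r_n\to\infty$.
\end{itemize}
\end{theorem*}

For Theorem~\ref{tMain} we check (II--V) directly, and quote the Krein theorem
only to add (I). The supplementary statements on absolute continuity use one
more standard fact \cite[Theorem~6.2]{D}: if $f$ is continuous and compactly
supported, then
\begin{equation}\label{eBS}
\int_{\mathbb R}f\,d\tau=\lim_{r\to\infty}\int_{\mathbb R}
\frac{f(\lambda)\,d\lambda}{2\pi|p^*(r,\lambda)|^2}.
\end{equation}

\section{A convergence lemma.}\label{sConv}

\begin{lemma}\label{lOne}
Put $u(r)=p(r,i)$ and $v(r)=p^*(r,i)$. Suppose that $u\in L^2[0,\infty)$ and
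$u(r)\to0$ as $r\to\infty$. Then \textup{(I--V)} hold, and there is an
analytic function $\Pi$ without zeros in $\Cp$ such that
\[
\lim_{r\to\infty}p(r,\lambda)=0,\qquad
\lim_{r\to\infty}\frac{\overline{v(r)}}{|v(r)|}\,p^*(r,\lambda)=\Pi(\lambda)
\]
locally uniformly in $\Cp$.
\end{lemma}

\begin{proof}
By \eqref{eLL}, $|v(r)|$ tends to $c=\sqrt2\,\|u\|_{L^2}>0$. Let $\lambda$
range over a compact set $H\subset\Cp$, and denote by $F(r)$ the common value
of the two sides of \eqref{eL} for $\mu=i$. The left side gives
$|F|\ge(|v|-|u|)\,|p^*|$. The right side, the Cauchy--Schwarz inequality and
\eqref{eLL} give
\begin{equation}\label{eTail}
|F(r)-F(R)|\le C_H\|u\|_{L^2[R,\infty)}\,|p^*(r,\lambda)|,\qquad r\ge R,
\end{equation}
where $C_H=\max_H|1-i\lambda|/\sqrt{2\Im\lambda}$. So, for a large fixed $R$
and all $r\ge R$,
\[
\tfrac c2|p^*(r,\lambda)|\le|F(r)|\le|F(R)|+\tfrac c4|p^*(r,\lambda)|.
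\]
Hence $p^*$ and $p$ are bounded on $[0,\infty)\times H$. Now \eqref{eTail}
says that $F=p^*\bar v-p\bar u$ is Cauchy as $r\to\infty$, uniformly on $H$.
Since $u\to0$, the function $p^*\bar v/|v|$ converges uniformly on $H$. This
defines $\Pi$.

By \eqref{eLL}, the function $|p(r,\lambda)|^2$ is integrable and has a limit
at infinity. The limit must be zero, and it is locally uniform by Vitali's
theorem. Then \eqref{eLL} yields (II--IV) and
$|\Pi(\lambda)|^2=2\Im\lambda\int_0^\infty|p(r,\lambda)|^2dr>0$. Condition (V)
holds along any sequence $r_n\to\infty$ on which $v/|v|$ converges, and (I)
follows from (II).
\end{proof}

\section{Nonconvergence of the argument.}\label{sArg}

\begin{theorem}\label{tMain}
There is a coefficient $a\in C^\infty[0,\infty)$ with $a(r)=O(r^{-1/2})$ for
which \textup{(I--V)} hold and, locally uniformly in $\Cp$,
\begin{equation}\label{eMain}
\lim_{r\to\infty}p(r,\lambda)=0,\qquad
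\lim_{r\to\infty}e^{-i\beta(r)}p^*(r,\lambda)=\Pi(\lambda).
\end{equation}
Here $\beta(r)=\log(1+\log(1+r))$, and $\Pi$ is analytic and has no zeros in
$\Cp$.

In particular, $a(r)\to0$, $a\in L^p[0,\infty)$ for all $p>2$, and
$|p^*(r,\lambda)|\to|\Pi(\lambda)|$, while for every $\theta$ with
$|\theta|=1$ there are $t_n\to\infty$ such that
\begin{equation}\label{eTheta}
\lim_{n\to\infty}p^*(t_n,\lambda)=\theta\,\Pi(\lambda),\qquad\lambda\in\Cp.
\end{equation}
\end{theorem}

The coefficient is supplied by the following lemma.

\begin{lemma}\label{lFree}
Let $x>0$ and $\beta$ be real $C^\infty$ functions on $[0,\infty)$ with
$x(0)=1$ and $\beta(0)=0$. Define $y>0$, $\alpha$ and $a$ by
\begin{gather}
y^2=x^2+2\int_0^r x^2\,ds,\qquad
\alpha=-\int_0^r\frac{y^2\beta'}{x^2}\,ds,\label{eY}\\
a=-\Big(\frac{x+x'}{y}+i\,\frac{y\beta'}{x}\Big)e^{i(\beta-\alpha)}.\label{eA}
\end{gather}
Then the solution of \eqref{eK} at $\lambda=i$ is $p=xe^{i\alpha}$,
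$p^*=ye^{i\beta}$.
\end{lemma}

\begin{proof}
Put $u=xe^{i\alpha}$ and $v=ye^{i\beta}$, so that $u(0)=v(0)=1$. Since
$yy'=x(x+x')$, formula \eqref{eA} says exactly that $v'=-au$. Next,
\[
\bar u\,(u'+u)=xx'+x^2+ix^2\alpha'=yy'-iy^2\beta'
=\overline{v'}\,v=-\bar a\,\bar u\,v .
\]
Dividing by $\bar u$ we get $u'=-u-\bar a v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMain}]
Let $w=(1+r)^{-1/2}$ and $W=1+\int_0^rw^2ds=1+\log(1+r)$. We apply
Lemma~\ref{lFree} with
\[
x=\frac wW,\qquad \beta=\log W .
\]
Then $x\to0$ and $\int_0^rx^2ds=1-1/W\to1$, so $y\to\sqrt2$. Also
$\beta'/x=w$, and $x'/x=w'/w-w^2/W$ is bounded, so that $x+x'=o(w)$. By
\eqref{eA}, the coefficient $a$ is smooth and $|a|\sim\sqrt2\,w$.

Since $|p(r,i)|=x$ is square integrable and tends to zero, Lemma~\ref{lOne}
gives (I--V) and \eqref{eMain}. Finally, $\beta$ increases from $0$ to
$\infty$, and \eqref{eTheta} holds with $t_n=\beta^{-1}(\arg\theta+2\pi n)$.
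\end{proof}

\begin{remark}
The proof works for any smooth $w>0$ such that $w(0)=1$, $w\to0$, $w'=O(w)$
and $w\notin L^2$. So nonuniqueness occurs with $|a|\sim\sqrt2\,w$ for every
such $w$. The choice $x=(1+r)^{-1/2}$, $\beta=0$ in Lemma~\ref{lFree} gives
instead a real smooth coefficient $a=O(r^{-1/2})$ for which (I--V) fail.
\end{remark}

The next statement is an addition to \cite[Theorem~3]{T}. It is proved with an
almost conserved quadratic form, as in Weidmann's treatment of potentials of
bounded variation \cite{W}.

\begin{proposition}\label{pAC}
For the coefficient constructed in the proof of Theorem~\ref{tMain}, the
measure $\tau$ is absolutely continuous, and its density is positive and
continuous.
\end{proposition}

\begin{proof}
By \eqref{eA}, $a=ge^{i\kappa}$, where $\kappa=\beta-\alpha$ and
\[
g=-\frac{x+x'}y-iyw,\qquad \kappa'=\frac{w^2}W+y^2W\to\infty .
\]
The functions $w'$, $x'$, $x''$ are $O(r^{-3/2})$, and $y'=O(x^2)$. Hence
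$g=O(r^{-1/2})$, $g'=O(r^{-3/2})$ and $\kappa''=O(r^{-1})$. Let $\lambda$
range over a compact subset of $\mathbb R$, and for large $r$ put
$h=g/(\kappa'+\lambda)$. Then $h\to0$ and $h'=O(r^{-3/2})$ uniformly in
$\lambda$.

Put $\rho=|p^*|^2>0$ and $z=e^{i\kappa}p\,\overline{p^*}$. By \eqref{eLL} and
\eqref{eK},
\[
|z|=\rho,\qquad \rho'=-2\Re(gz),\qquad z'=i(\kappa'+\lambda)z-2\bar g\rho .
\]
Since $h\bar g$ is real, $E=\rho+2\Im(hz)$ satisfies $E'=2\Im(h'z)$. Therefore
$E/\rho\to1$ and $(\log E)'=O(r^{-3/2})$, both uniformly in $\lambda$. So
$\log\rho$ converges locally uniformly on $\mathbb R$, and the claim follows
from \eqref{eBS}.
\end{proof}

\section{Nonconvergence of the modulus.}\label{sMod}

The following is \cite[Theorem~2]{T}. We keep the thin spikes used there, but
replace the perturbation estimates by a standard change of variables, the one
that turns a Dirac system into a canonical system (see \cite[Section~2]{B}).

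\begin{theorem}\label{tMod}
There is a real coefficient $a\in C^\infty[0,\infty)$ such that
\textup{(I--V)} hold, $\tau$ is absolutely continuous with a positive
continuous density, and
\[
\liminf_{r\to\infty}|p^*(r,\lambda)|<\limsup_{r\to\infty}|p^*(r,\lambda)|,
\qquad\lambda\in\Cp .
\]
The upper limit can be made finite for all $\lambda\in\Cp$, or infinite for
all $\lambda\in\Cp$.
\end{theorem}

\begin{proof}
Take either $M_n=1$ for all $n\ge1$, or $M_n=n$. Let $A\ge0$ be a sum of
smooth bumps, the $n$th of which has height $M_n$ and is supported in
$(n,\,n+2^{-n}e^{-2M_n})$. Then $e^A\sinh A\in L^1$. Put $a=A'$ and
\[
q=p\cosh A+p^*\sinh A,\qquad q^*=p^*\cosh A+p\sinh A .
\]
Let $\Im\lambda\ge0$. Then $|q^*|^2-|q|^2=|p^*|^2-|p|^2\ge0$. Hence $q^*\neq0$
and $|p|=|q\cosh A-q^*\sinh A|\le e^A|q^*|$. By \eqref{eK} we have
$(q^*)'=i\lambda p\sinh A$, and so
\[
|(q^*)'/q^*|\le|\lambda|\,e^A\sinh A .
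\]
Thus $q^*$ converges, locally uniformly in the closed half-plane, to a
continuous function $\Pi$ without zeros. Since
$p^*(n,\lambda)=q^*(n,\lambda)$, we obtain (V), hence (I--V), and by
\eqref{eBS} the statement about $\tau$.

Now let $\lambda\in\Cp$. The identity
$|q^*|^2=|q|^2+2\Im\lambda\int_0^r|p|^2ds$ shows that $p\in L^2$ and that
$|q|$ has a limit. The limit is zero, because $q=p$ outside a set of finite
measure. Therefore
\[
p^*=q^*\cosh A-q\sinh A=\big(\Pi(\lambda)+o(1)\big)\cosh A .
\]
The lower limit of $|p^*|$ is $|\Pi(\lambda)|$. The upper limit is
$|\Pi(\lambda)|\cosh1$ or $\infty$, according to the choice of $M_n$.
\end{proof}

\section{Convergence for the Sakhnovich system.}\label{sS}

We finish by showing that the proof of Lemma~\ref{lOne} also yields
\cite[Theorem~1]{T}. The Sakhnovich system \cite{S} for $m\times m$ matrices is
\begin{equation}\label{eS}
P_1'=i\lambda DP_1+A_1P_1+A_2^\dagger P_2,\qquad P_2'=A_2P_1,
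\end{equation}
with $P_1(0,\lambda)=P_2(0,\lambda)=I$. Here $\dagger$ denotes the adjoint,
$D$ is a constant diagonal matrix with positive diagonal, and
$A_1=-A_1^\dagger$ and $A_2$ are continuous in $r$. We use the
Hilbert--Schmidt norm. Conditions (I--V) are read with $P_1$, $P_2$,
$\det\tau'$ in place of $p$, $p^*$, $\tau'$. The equivalence of (I) and (II)
in this setting is due to Sakhnovich (see \cite{S} and the references in
\cite[Section~4]{T}).

The Lagrange identity, again checked by differentiation, is
\begin{multline}\label{eLS}
P_2^\dagger(r,\mu)P_2(r,\lambda)-P_1^\dagger(r,\mu)P_1(r,\lambda)\\
=i(\bar\mu-\lambda)\int_0^rP_1^\dagger(s,\mu)DP_1(s,\lambda)\,ds .
\end{multline}
Its trace at $\mu=\lambda$ is
\begin{equation}\label{eLLS}
\|P_2\|^2=\|P_1\|^2+2\Im\lambda\int_0^r\|D^{1/2}P_1\|^2ds .
\end{equation}
Below $H$ is a compact subset of $\Cp$, and $C_H$ does not depend on $r$, $R$
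or $\lambda\in H$.

\begin{theorem}\label{tS}
In the following statements the convergence is locally uniform in
$\lambda,\xi\in\Cp$.
\begin{enumerate}
\item Let $P_1(\cdot,\mu)\in L^2$ for some $\mu\in\Cp$. There is an analytic
matrix function $\Pi$ on $\Cp$ such that
\begin{equation}\label{eLim}
\begin{gathered}
P_2^\dagger(r,\xi)P_2(r,\lambda)\to\Pi^\dagger(\xi)\Pi(\lambda),\\
\|P_2(r,\lambda)\|\to\|\Pi(\lambda)\|,\qquad P_1(r,\lambda)\to0
\end{gathered}
\end{equation}
along every sequence $r=t_n\to\infty$ for which $P_1(t_n,\mu)\to0$.
\item If in addition $\sup_r\int_r^{r+\varepsilon}\|A_2\|\,ds\to0$ as
$\varepsilon\downarrow0$, then \eqref{eLim} holds as $r\to\infty$.
\item If $A_2\in L^2$, then \textup{(I--V)} hold, $P_2(r,\lambda)$ converges
and $P_1(r,\lambda)\to0$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of 1]
Take the polar decomposition $P_2(t_n,\mu)=U_nG_n$ with $U_n$ unitary. By
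\eqref{eLS}, $G_n$ tends to a positive definite matrix $G$ which does not
depend on the sequence. Let $F(r)$ be the common value of the two sides of
\eqref{eLS}, with $\lambda\in H$. The left side gives
$\|F(t_n)\|\ge c\|P_2(t_n,\lambda)\|$ for some $c>0$ and all large $n$. The
right side and \eqref{eLLS} give, for $t_n\ge R$,
\[
\|F(t_n)-F(R)\|\le C_H\|P_1(\cdot,\mu)\|_{L^2[R,\infty)}\|P_2(t_n,\lambda)\| .
\]
Taking $R$ large, we see that $P_2(t_n,\lambda)$ is bounded in $n$ and
$\lambda\in H$. By \eqref{eLLS}, so are $P_1(t_n,\lambda)$ and
$\|P_1(\cdot,\lambda)\|_{L^2}$. Hence $F(r)$ has a limit $F_\infty$, uniformly
on $H$, and
\[
U_n^\dagger P_2(t_n,\lambda)\to\Pi(\lambda):=G^{-1}F_\infty(\lambda).
\]
This proves the first two limits in \eqref{eLim}, with $\Pi$ independent of
the sequence. By \eqref{eLLS}, $\|P_1(t_n,\lambda)\|$ has a limit which is
also independent of the sequence. It is zero, because the integrable function
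$\|P_1(r,\mu)\|^2+\|P_1(r,\lambda)\|^2$ tends to zero along some sequence
$r\to\infty$. Vitali's theorem gives the uniformity.
\end{proof}

\begin{proof}[Proof of 2]
Put $N=\|P_1(r,\mu)\|^2$. By \eqref{eLLS}, $N\le\|P_2(r,\mu)\|^2\le N+M$ for a
constant $M>0$. Then \eqref{eS} gives $|N'|\le(C+2\|A_2\|)(N+M)$. So
$\log(1+N/M)$ is uniformly continuous. It is also integrable, and therefore
tends to zero. Thus part~1 applies to every sequence $t_n\to\infty$.
\end{proof}

\begin{proof}[Proof of 3]
This is essentially the argument of \cite{T}. For $\lambda\in H$ and $r\ge R$,
\eqref{eS} and \eqref{eLLS} give
\[
\|P_2(r,\lambda)-P_2(R,\lambda)\|\le C_H\|A_2\|_{L^2[R,\infty)}\|P_2(r,\lambda)\| .
\]
This shows first that $P_2$ is bounded on $[0,\infty)\times H$, and then that
it is uniformly Cauchy. By \eqref{eLLS}, $\|P_1\|^2$ is integrable and has a
limit, so $P_1\to0$, locally uniformly by Vitali's theorem. Conditions (II--V)
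now follow from \eqref{eLLS}, and (I) follows from (II).
\end{proof}

\end{document}
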